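\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\mat}{\mathbf{Mat}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfJ}{\mathbf{J}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the robust second-order error bound\\
for BUG integrators on tree tensor networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kusch and Sulz introduced a parallel and an augmented basis-update \& Galerkin (BUG) integrator for Tucker tensors and tree tensor networks, with a second-order error bound that is independent of small singular values. We give one short proof of this bound for both integrators and all trees. Every differential equation in a time step computes an orthogonal projection of the same exact solution, up to a third-order error and normal components. What remains is a recursion over the tree that the two integrators share. The proof gives explicit constants and uses no third derivatives. For Tucker tensors, and for the augmented integrator on any tree, we obtain the bound for the algorithms as printed. For the parallel integrator on trees of height at least two, one formula of the augmentation step must be corrected: we show by example that the printed version is only of first order.
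\end{abstract}

\section{Introduction}\label{sec:intro}
We are concerned with low-rank time integration of the tensor differential equation
\begin{equation}\label{eq:ode}
\dot A(t)=F(t,A(t)),\qquad A(t)\in\C^{n_1\times\dots\times n_d},\qquad t_0\le t\le t_0+T.
\end{equation}
Dynamical low-rank approximation \cite{KL07,KL10} replaces $A(t)$ by a Tucker tensor or a tree tensor network and evolves its factors. The equations for the factors become stiff when a matricization has small singular values. An error bound is called robust if its constants do not depend on these singular values.

Robust first-order bounds are known for the projector-splitting integrator \cite{KLW16,CLW21}, for the fixed-rank and augmented BUG integrators \cite{CL22,CKL22,CLS23}, and for the parallel BUG integrator \cite{CKL24,CKLS24}. For matrices, BUG integrators of second order were obtained in \cite{CEKL24,K25} and of higher order in \cite{NR26,HKS26,Z26}. Kusch and Sulz \cite{KS} constructed two second-order integrators for tensors and stated the bound
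\begin{equation}\label{eq:KS}
\|Y^n-A(t_n)\|\le c_0\delta+c_1h^2+c_2h\eps_r^{\max}+c_3\eps_{2r}^{\max}+c_4n\vartheta .
\end{equation}
Here $\delta$ is the initial error, $h$ the step size, $\vartheta$ the truncation tolerance, and $\eps_r^{\max}$, $\eps_{2r}^{\max}$ bound normal components of $F$. For the parallel Tucker integrator \cite[Theorem~3.3]{KS}, their proof consists of five lemmas, which compare half steps, apply the midpoint rule and estimate three kinds of blocks of the core tensor. A further argument treats the augmented Tucker integrator \cite[Theorem~4.1]{KS}. The bound for tree tensor networks \cite[Theorem~5.3]{KS} is stated without a detailed proof.

We derive \eqref{eq:KS} for both integrators from three short lemmas and one recursion, with Tucker tensors as the trees of height one. Two observations make this possible. First, the augmented bases and the augmented test matrices are built by the same rule, applied to the two sides of an edge of the tree. Second, all $K$- and $C$-steps are Galerkin equations for \eqref{eq:ode} with the same initial value, so a single Gronwall estimate covers them all. Half steps and quadrature rules are then not needed.

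The individual tools are known. The Gronwall comparison of a Galerkin step with the projected exact solution is used for the final coefficient update in \cite{CL22,CEKL24,HKS26} and \cite[Section~4]{KS}; we apply it to every substep. That the block formed by new rows and new columns is negligible is the idea behind the parallel integrators \cite{CKL24,K25}. Telescoping sums of nested projectors are familiar from the hierarchical singular value decomposition \cite{G10} and from tangent space projectors \cite{LOV15}.

Section~\ref{sec:recap} restates the integrators in terms of projectors, and Section~\ref{sec:bound} proves the error bound. These two sections are complete for Tucker tensors. On higher trees, our formulation differs from the printed one in one formula for each integrator. Section~\ref{sec:inner} shows that the difference is harmless for the augmented integrator and necessary for the parallel one.

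\section{Recap: The second-order BUG integrators}\label{sec:recap}

\subsection{Trees, sides and projectors}
Fix a tree $\bar\tau$ with $N$ nodes and leaves $1,\dots,d$, in which every inner node $\tau=(\tau_1,\dots,\tau_m)$ has $m\ge2$ children. Nodes are identified with their subtrees, and we write $\tau<\bar\tau$ if $\tau$ is not the root. The edge above such a $\tau$ has two \emph{sides}: the side $\tau$, with the leaves of $\tau$, and the side $\tau'$, with all other leaves. The side opposite to $S$ is denoted by $S'$. Sides are made up of \emph{parts}:
\begin{itemize}[itemsep=0pt]
\item the parts of $\tau$ are its children $\tau_1,\dots,\tau_m$, and a leaf has none;
\item the parts of $\tau_i'$ are the siblings $\tau_j$, $j\ne i$, together with $\tau'$ if $\tau<\bar\tau$.
\end{itemize}
If we list the sides $\tau$ from the leaves to the root and then the sides $\tau'$ from the root to the leaves, every side comes after its parts.

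Let $\mat_S(Z)$ be the matricization of a tensor $Z$ whose rows are indexed by the modes in $S$. An \emph{$S$-projector} multiplies $\mat_S(Z)$ from the left by an orthogonal projection matrix, and its rank is the rank of that matrix. Projectors for disjoint sets of modes commute. We write $P\le Q$ for inclusion of ranges, and $P_S(Z)$ for the $S$-projector onto the column space of $\mat_S(Z)$. The ranks $r_S=r_{S'}$ of these matricizations form the tree rank $r$ of $Z$, and $\M_r$ is the manifold of tensors of tree rank $r$. The norm is the Frobenius norm. Commuting orthogonal projectors satisfy
\begin{equation}\label{eq:union}
\Bigl\|\Bigl(I-\prod\nolimits_jP_j\Bigr)Z\Bigr\|\le\sum\nolimits_j\|(I-P_j)Z\| .
\end{equation}

\subsection{Formulation of the algorithms}\label{sec:alg}
Consider a step from $Y^0\in\M_r$ at time $t_0$ to time $t_1=t_0+h$, and put $F^0=F(t_0,Y^0)$ and $P_S=P_S(Y^0)$. For an orthogonal projector $E$ with $EY^0=Y^0$, let $\Phi(E)=Y(t_1)$, where
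\begin{equation}\label{eq:galerkin}
\dot Y(t)=EF(t,Y(t)),\qquad Y(t_0)=Y^0 .
\end{equation}

\begin{enumerate}
\item \textbf{Pre-augment.} Go through the sides $S$ in the above order. Let $\wh\Pi_S$ be the product of the projectors $\wh P$ of the parts of $S$, with $\wh\Pi_S=I$ for a leaf. Enlarge the column space of $\mat_S(Y^0)$ by that of $\mat_S(\wh\Pi_SP_{S'}F^0)$. This gives an $S$-projector $\wh P_S$ with
\begin{equation}\label{eq:pre}
P_S\le\wh P_S\le\wh\Pi_S,\qquad(\wh\Pi_S-\wh P_S)P_{S'}F^0=0 .
\end{equation}
At the root, set $\wh\Pi_{\bar\tau}=\prod_i\wh P_{\bar\tau_i}$ and $\wh P_{\bar\tau'}=I$.
\item \textbf{Integrate and augment.} From the leaves to the root, define tensors $W_\tau$ by
\begin{align}
W_\tau&=\Phi(\wh\Pi_\tau\wh P_{\tau'})+\sum\nolimits_i(I-\wh P_{\tau_i})W_{\tau_i}&&\text{(parallel integrator)},\label{eq:par}\\
W_\tau&=\Phi(\Pi^1_\tau\wh P_{\tau'}),\quad\Pi_\tau^1=\prod\nolimits_iP^1_{\tau_i}&&\text{(augmented integrator)}.\label{eq:aug}
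\end{align}
Sums and products run over the children of $\tau$ and are empty at a leaf. For $\tau<\bar\tau$, the $\tau$-projector $P_\tau^1$ enlarges $\wh P_\tau$ by the columns of $\mat_\tau(W_\tau)$, so that
\begin{equation}\label{eq:new}
P_\tau^1\ge\wh P_\tau,\qquad P_\tau^1W_\tau=W_\tau .
\end{equation}
\item \textbf{Truncate} $\wh Y^1=W_{\bar\tau}$ with tolerance $\vartheta$ to obtain $Y^1$.
\end{enumerate}
As in \cite{KS}, we take every $\wh P_S$ to have rank $2r_S$ and $\M_{2r}$ to be nonempty; see Remark~\ref{rem:rank} for smaller ranks. About the truncation we use only the standard estimate
\begin{equation}\label{eq:trunc}
\|Y^1-\wh Y^1\|\le c_{\rm tr}\vartheta,
\end{equation}
where $c_{\rm tr}$ depends on $N$ and on a bound for $\|\wh Y^1\|$ \cite[Algorithm~7 and Appendix~A]{CLS23}.

These formulas translate into the factored form of \cite{KS} as follows. The projectors $\wh P_\tau$ and $\wh P_{\tau'}$ multiply $\mat_\tau(Z)$ from the left by $\wh\bfU_\tau^0\wh\bfU_\tau^{0,*}$ and from the right by $\wh\bfV_\tau^0\wh\bfV_\tau^{0,*}$, where $\wh\bfV_\tau^0$ includes all prolongations up to the root. For a Tucker tensor, the columns added in step~1 are those of $\mathbf F_i(t_0,\mathbf Y_i^0)\bfV_i^0$ on the side $i$. On the side $i'$ they are those of $\mat_i(\wh C_F^0\times_i\bfU_i^{0,*}\wh\bfU_i^0)^\top$, read in the basis $\bigotimes_{j\ne i}\wh\bfU_j^0$. Sections~5.1.1 and~5.1.2 of \cite{KS} repeat these two constructions at each node. Prolongations are isometries and restrictions are their adjoints, so each $K$- or $C$-step is \eqref{eq:galerkin} in orthonormal coordinates of the range of $E$. Finally, the block $\wt C_{\tau_i}^1$ of the augmented core represents $(P^1_{\tau_i}-\wh P_{\tau_i})W_{\tau_i}=(I-\wh P_{\tau_i})W_{\tau_i}$. For Tucker tensors, this gives exactly the algorithms of \cite[Sections~3.1 and~4.1]{KS}. The two differences at inner nodes below the root are the subject of Section~\ref{sec:inner}.

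\section{Robust second-order error bound}\label{sec:bound}
Let $Y^k$ be the numerical solution at $t_k=t_0+kh$. We assume the following.
\begin{enumerate}[label=A\arabic*,ref=A\arabic*]
\item\label{A1} $F$ is continuous, bounded by $B$, and Lipschitz continuous in the tensor argument with constant $L>0$. The solution $X$ of \eqref{eq:ode} with $X(t_k)=Y^k$ satisfies $\|\dot X(t)-\dot X(t_k)\|\le M(t-t_k)$ on $[t_k,t_{k+1}]$.
\item\label{A2} Let $r$ be the tree rank of $Y^k$. For every $\tau<\bar\tau$, the bound
\[
\|(I-P_\tau(Z))(I-P_{\tau'}(Z))F(t,Z)\|\le\eps_s
\]
holds with $s=r$ at $(t,Z)=(t_k,Y^k)$, and with $s=2r$ for $t\in[t_k,t_{k+1}]$ and $Z\in\M_{2r}$. The maxima over all steps are denoted by $\eps_r^{\max}$ and $\eps_{2r}^{\max}$.
\item\label{A3} $\|Y^0-A(t_0)\|\le\delta$.
\end{enumerate}
For autonomous $F$, the second part of \ref{A1} holds with $M=LB$. In general it follows from a bound on second derivatives of the exact solutions, which \cite{KS} expands to third order. For Tucker tensors, \ref{A2} is the matricized part of the corresponding assumption in \cite{KS}. For trees, \cite{KS} bounds the distance of $F(t,Z)$ from the tangent space at $Z$, and this implies \ref{A2}. Indeed, along a curve in $\M_s$ we can factor $\mat_\tau(Z)=\bfU\bfV^\top$ with smooth factors of full rank, and $(I-P_\tau(Z))(I-P_{\tau'}(Z))$ annihilates the derivative $\dot\bfU\bfV^\top+\bfU\dot\bfV^\top$.

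\begin{theorem}\label{thm:main}
Assume \ref{A1}--\ref{A3} and let $\varphi(t)=(e^{Lt}-1)/L$. On every tree, for every $h>0$ and $nh\le T$, both integrators of Section~\ref{sec:alg} satisfy
\begin{equation}\label{eq:main}
\|Y^n-A(t_n)\|\le e^{LT}\delta+N\varphi(T)\bigl(LMh^2+2NLh\,\eps_r^{\max}+\eps_{2r}^{\max}\bigr)+c_{\rm tr}e^{LT}n\vartheta .
\end{equation}
In particular, \eqref{eq:KS} holds with constants that do not depend on singular values.
\end{theorem}

We first study one step. Let $X$ solve \eqref{eq:ode} with $X(t_0)=Y^0$, and put
\[
\eta=\tfrac12Mh^2+Nh\eps_r .
\]
The argument has three ingredients.
\begin{itemize}[itemsep=0pt]
\item The pre-augmented spaces contain $X(t)$ up to $\eta$ throughout the step (Lemma~\ref{lem:pre}).
\item Hence each Galerkin equation yields a projection of $X(t_1)$ up to $O(h\eta)$ (Lemma~\ref{lem:gal}).
\item At each edge, the component of $X(t_1)$ that lies outside the pre-augmented spaces of both sides is $O(h\eta+h\eps_{2r})$ (Lemma~\ref{lem:corner}).
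\end{itemize}

\begin{lemma}\label{lem:pre}
For $\tau<\bar\tau$ and $t_0\le t\le t_1$, we have $\|(I-\wh P_\tau\wh P_{\tau'})X(t)\|\le\eta$.
\end{lemma}
\begin{proof}
By \eqref{eq:pre}, $\wh\Pi_S-\wh P_S$ is an orthogonal projector, and
\[
(\wh\Pi_S-\wh P_S)F^0=(\wh\Pi_S-\wh P_S)(I-P_S)(I-P_{S'})F^0 .
\]
By \ref{A2}, this has norm at most $\eps_r$. With \eqref{eq:union} we obtain
\[
\|(I-\wh P_S)F^0\|\le\eps_r+\sum_{\text{parts }S_j\text{ of }S}\|(I-\wh P_{S_j})F^0\| .
\]
Unrolling this for $S=\tau$ and $S=\tau'$ meets the edge above $\tau$ twice and each of the other $N-2$ edges once. Thus $\|(I-\wh P_\tau\wh P_{\tau'})F^0\|\le N\eps_r$. The claim follows because $\wh P_\tau\wh P_{\tau'}Y^0=Y^0$ and, by \ref{A1}, $\|X(t)-Y^0-(t-t_0)F^0\|\le\frac12Mh^2$.
\end{proof}

\begin{lemma}\label{lem:gal}
Let $E$ be an orthogonal projector with $EY^0=Y^0$ and $\|(I-E)X(t)\|\le\gamma$ on $[t_0,t_1]$. Then $\|\Phi(E)-EX(t_1)\|\le(e^{Lh}-1)\gamma$.
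\end{lemma}
\begin{proof}
Let $Y$ solve \eqref{eq:galerkin} and set $u(t)=\|Y(t)-EX(t)\|$. Then
\[
u(t)\le\int_{t_0}^t\|F(s,Y(s))-F(s,X(s))\|\,ds\le L\int_{t_0}^t(u(s)+\gamma)\,ds,
\]
and Gronwall's inequality gives $u(t_1)+\gamma\le e^{Lh}\gamma$.
\end{proof}

The first part of the next lemma says that \ref{A2} remains valid at tensors whose rank drops below $2r$, provided that we project with bases of the full size.

\begin{lemma}\label{lem:corner}
Let $\tau<\bar\tau$, and let $R\le\wh\Pi_\tau$ be a $\tau$-projector of rank $2r_\tau$, such as $\wh P_\tau$. Then
\begin{equation}\label{eq:normal}
\|(I-R)(I-\wh P_{\tau'})F(t,Z)\|\le\eps_{2r}\qquad\text{for }Z=R\wh P_{\tau'}Z,\quad t_0\le t\le t_1 .
\end{equation}
Consequently, $\|(I-\wh P_\tau)(I-\wh P_{\tau'})X(t_1)\|\le h(L\eta+\eps_{2r})$.
\end{lemma}
\begin{proof}
We have $\wh P_SZ=Z$ for $S=\tau'$ and for the children of $\tau$. By \eqref{eq:pre} the same holds for their parts, for the parts of these, and so on. These sides meet every edge, so $Z$ has tree rank at most $2r$. By continuity it suffices to treat the case where $\mat_\tau(Z)$ has rank $2r_\tau$. Write $Z$ as a network with factors of size $2r$. Since $\M_{2r}\ne\emptyset$, generic factors give full tree rank, so there are $Z_j\in\M_{2r}$ with $Z_j\to Z$. The rank at $\tau$ does not drop in the limit, hence $P_\tau(Z_j)\to R$ and $P_{\tau'}(Z_j)\to\wh P_{\tau'}$. Now \eqref{eq:normal} is the limit of \ref{A2}.

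Next, $D=(I-\wh P_\tau)(I-\wh P_{\tau'})$ annihilates $Y^0$, so $DX(t_1)=\int_{t_0}^{t_1}DF(t,X(t))\,dt$. Replacing $X(t)$ by $\wh P_\tau\wh P_{\tau'}X(t)$ changes the integrand by at most $L\eta$, by Lemma~\ref{lem:pre}. The new integrand is bounded by \eqref{eq:normal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $X^1=X(t_1)$, $g=(e^{Lh}-1)\eta$ and $\kappa=h(L\eta+\eps_{2r})$. Each projector $E$ to which $\Phi$ is applied in \eqref{eq:par} or \eqref{eq:aug} satisfies $E\ge\wh P_\sigma\wh P_{\sigma'}$, where $\sigma=\tau$ if $\tau<\bar\tau$ and $\sigma$ is any child if $\tau$ is the root. By Lemmas~\ref{lem:pre} and~\ref{lem:gal}, $\|\Phi(E)-EX^1\|\le g$. We claim that for both integrators
\begin{equation}\label{eq:rec}
e_\tau:=\|W_\tau-\wh P_{\tau'}X^1\|\qquad\text{satisfies}\qquad e_\tau\le g+\sum\nolimits_i(e_{\tau_i}+\kappa).
\end{equation}

\emph{Parallel integrator.} Let $E=\wh\Pi_\tau\wh P_{\tau'}$ and $G_i=\wh P_{\tau'}\prod_{j<i}\wh P_{\tau_j}$. Telescoping gives $\wh P_{\tau'}=E+\sum_i(I-\wh P_{\tau_i})G_i$, and therefore
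\[
W_\tau-\wh P_{\tau'}X^1=\bigl(\Phi(E)-EX^1\bigr)+\sum\nolimits_i(I-\wh P_{\tau_i})(W_{\tau_i}-G_iX^1).
\]
The projector $G_i$ commutes with $\wh P_{\tau_i}$, and $G_i\ge\wh P_{\tau_i'}$ by \eqref{eq:pre}. So the $i$th summand equals
\[
(I-\wh P_{\tau_i})(W_{\tau_i}-\wh P_{\tau_i'}X^1)-G_i(I-\wh P_{\tau_i})(I-\wh P_{\tau_i'})X^1 ,
\]
which has norm at most $e_{\tau_i}+\kappa$ by Lemma~\ref{lem:corner}.

\emph{Augmented integrator.} By \eqref{eq:union}, $e_\tau\le g+\sum_i\|(I-P^1_{\tau_i})X^1\|$. By \eqref{eq:new}, for every $\sigma<\bar\tau$,
\begin{equation}\label{eq:split}
(I-P_\sigma^1)X^1=(I-P_\sigma^1)(\wh P_{\sigma'}X^1-W_\sigma)+(I-P_\sigma^1)(I-\wh P_{\sigma'})X^1 .
\end{equation}
Since $P_\sigma^1\ge\wh P_\sigma$, this has norm at most $e_\sigma+\kappa$, again by Lemma~\ref{lem:corner}.

This proves \eqref{eq:rec}. Summing over the tree and using $h\le\varphi(h)$, we get the local error bound
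\[
\|\wh Y^1-X^1\|=e_{\bar\tau}\le N(g+\kappa)\le N\varphi(h)(2L\eta+\eps_{2r})\le\varphi(h)\Lambda,
\]
where $\Lambda=N(LMh^2+2NLh\eps_r^{\max}+\eps_{2r}^{\max})$. The same bound holds in every step. Two exact solutions move apart by at most a factor $e^{Lh}$ per step, so with \eqref{eq:trunc}
\[
\|Y^{k+1}-A(t_{k+1})\|\le e^{Lh}\|Y^k-A(t_k)\|+\varphi(h)\Lambda+c_{\rm tr}\vartheta .
\]
Iterating and using $\varphi(h)\sum_{k<n}e^{Lkh}=\varphi(nh)$ gives \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:rank}
The ranks of the $\wh P_S$ enter only through \eqref{eq:normal}. If some of them are smaller than $2r_S$, then $\eps_{2r}$ is to be read as the bound on normal components at the ranks that actually occur. In that case \eqref{eq:normal} is immediate from the bound at the tree rank of $Z$, because $P_\tau(Z)\le R$ and $P_{\tau'}(Z)\le\wh P_{\tau'}$.
\end{remark}

\begin{remark}
In \cite[Section~5.3]{KS}, normal components are bounded only in a ball whose radius exceeds $\max_t\|A(t)\|$ by some $\rho>0$. This suffices, since we use \ref{A2} only at or arbitrarily near tensors of norm at most $\|Y^k\|+Bh$. If the right-hand side of \eqref{eq:main} plus $Bh$ is less than $\rho$, these tensors stay in the ball by induction on $k$. Otherwise, $h^2$ plus that right-hand side is bounded below in terms of $\rho$ and $B$. A step moves the solution by at most $NBh$ before truncation, so the error never exceeds $\delta+(N+1)BT+c_{\rm tr}n\vartheta$, and \eqref{eq:KS} holds with larger constants.
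\end{remark}

\section{Basis updates at inner nodes}\label{sec:inner}
This section concerns only trees of height at least two. We examine the two formulas at inner nodes $\tau<\bar\tau$ in which \cite{KS} differs from Section~\ref{sec:alg}.

\subsection{The augmented integrator}
In \cite[Section~5.2]{KS}, the new basis at such a node spans the final and the initial value of the Galerkin step. It need not contain the whole pre-augmented basis, so \eqref{eq:new} is weakened to
\begin{equation}\label{eq:weak}
P_\tau^1Y^0=Y^0,\qquad P_\tau^1W_\tau=W_\tau .
\end{equation}

\begin{proposition}\label{prop:weak}
Assume \ref{A1}--\ref{A3}. If the augmented integrator satisfies \eqref{eq:new} at the leaves and \eqref{eq:weak} at the inner nodes, then \eqref{eq:KS} holds with constants that depend only on $L$, $M$, $N$, $T$ and $c_{\rm tr}$.
\end{proposition}

To estimate the last term of \eqref{eq:split}, we need \eqref{eq:normal} for a projector that fixes $Z$ only approximately.

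\begin{lemma}\label{lem:weak}
Let $\tau<\bar\tau$ be an inner node, $Z=\wh P_\tau\wh P_{\tau'}Z$ and $H=(I-\wh P_{\tau'})F(t,Z)$ with $t_0\le t\le t_1$. Then every $\tau$-projector $P$ satisfies $\|(I-P)H\|\le L\|(I-P)Z\|+3\eps_{2r}$.
\end{lemma}
\begin{proof}
We first show that every $\tau$-projector $R\le\wh\Pi_\tau$ satisfies
\begin{equation}\label{eq:anyR}
\|(I-R)H\|\le L\|(I-R)Z\|+\sqrt2\,\eps_{2r}.
\end{equation}
By Lipschitz continuity, it suffices to bound $(I-R)(I-\wh P_{\tau'})F(t,RZ)$ by $\sqrt2\,\eps_{2r}$. If $R$ has rank at least $2r_\tau$, apply \eqref{eq:normal} to a $\tau$-projector $R_1\le R$ of rank $2r_\tau$ that fixes $RZ$. Otherwise, note that $\wh\Pi_\tau$ has rank $\prod_i2r_{\tau_i}\ge4r_\tau$. Hence $R$ can be enlarged, in mutually orthogonal directions, to two $\tau$-projectors $R_1,R_2\le\wh\Pi_\tau$ of rank $2r_\tau$. Then $(I-R_1)+(I-R_2)-(I-R)$ is positive semidefinite, and we apply \eqref{eq:normal} to $R_1$ and $R_2$. (In the setting of Remark~\ref{rem:rank}, the required bound is immediate.)

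Now let $R_\theta\le\wh\Pi_\tau$ be the spectral projector of $\wh\Pi_\tau(I-P)\wh\Pi_\tau$, restricted to the range of $\wh\Pi_\tau$, for the eigenvalues in $[0,\theta]$. Then $\wh\Pi_\tau(I-P)\wh\Pi_\tau=\int_0^1(\wh\Pi_\tau-R_\theta)\,d\theta$, that is,
\[
\|(I-P)\wh\Pi_\tau V\|^2=\int_0^1\|(\wh\Pi_\tau-R_\theta)V\|^2\,d\theta\qquad\text{for every tensor }V.
\]
Use this for $V=H$ and for $V=Z=\wh\Pi_\tau Z$. The bound \eqref{eq:anyR} for $R_\theta$ and the triangle inequality in $L^2(0,1)$ give $\|(I-P)\wh\Pi_\tau H\|\le L\|(I-P)Z\|+\sqrt2\,\eps_{2r}$. Finally, $\|(I-\wh\Pi_\tau)H\|\le\|(I-\wh P_\tau)H\|\le\eps_{2r}$ by \eqref{eq:normal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Let $\mu=h(\eta+\eps_{2r})$. We show by induction that for $\tau<\bar\tau$
\begin{equation}\label{eq:ind}
(I-P_\tau^1)X(t)=O(\eta)\quad\text{on }[t_0,t_1],\qquad(I-P_\tau^1)X^1=O(\mu).
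\end{equation}
For leaves this was proved in Section~\ref{sec:bound}. Suppose that it holds for the children of $\tau$, and let $E=\Pi_\tau^1\wh P_{\tau'}$. By \eqref{eq:union} and Lemma~\ref{lem:pre}, $(I-E)X(t)=O(\eta)$. Lemma~\ref{lem:gal} gives $W_\tau=EX^1+O(h\eta)$, and hence
\[
W_\tau=X^1+O(\eta),\qquad W_\tau=\wh P_{\tau'}X^1+O(\mu).
\]
At the root, the second relation is the local error bound, and \eqref{eq:KS} follows as before. Let $\tau<\bar\tau$. By \ref{A1}, $X(t)$ stays within $Mh^2$ of the segment from $Y^0$ to $X^1$, so the first relation and \eqref{eq:weak} give the first part of \eqref{eq:ind}. Lemma~\ref{lem:weak} with $P=P_\tau^1$ and $Z=\wh P_\tau\wh P_{\tau'}X(t)$ then yields $(I-P_\tau^1)(I-\wh P_{\tau'})F(t,X(t))=O(\eta+\eps_{2r})$. After integration in $t$, both terms in \eqref{eq:split} are $O(\mu)$ for $\sigma=\tau$.
\end{proof}

\subsection{The parallel integrator}
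In \cite[Section~5.1.4]{KS}, the matrix $\bfK_\tau(t_1)$ that a node passes to its parent is formed from the core $\bar C_\tau(t_1)$ before augmentation. With $Y_\tau=\Phi(\wh\Pi_\tau\wh P_{\tau'})$, the printed recursion is therefore
\begin{equation}\label{eq:printed}
W_\tau=Y_\tau+\sum\nolimits_i(P^1_{\tau_i}-\wh P_{\tau_i})Y_{\tau_i},
\end{equation}
whereas \eqref{eq:par} has $W_{\tau_i}$ in place of $Y_{\tau_i}$. The two agree if all children are leaves. In general, \eqref{eq:par} is obtained by forming $\bfK_\tau(t_1)$ from the augmented core $\wh{\bar C}_\tau$ and the bases $\wh\bfU^1_{\tau_i}$. This changes none of the differential equations, which can still be solved in parallel. Without this change, second-order corrections from the lower levels may never reach the root.

\begin{proposition}
There is a problem satisfying \ref{A1}--\ref{A3} with $\delta=\eps_r^{\max}=\eps_{2r}^{\max}=0$ for which the integrator based on \eqref{eq:printed}, with $\vartheta=h^3$, has error at least $ch$ at $T=1$ for some $c>0$ and all small $h=1/n$. Thus \eqref{eq:KS} fails for this integrator.
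\end{proposition}
\begin{proof}
Take $\bar\tau=(\tau,3)$ with $\tau=(1,2)$, and $n_1=n_2=n_3=4$. Let $F(Y)=Y\times_1\bfJ$, where $\bfJ e_1=e_2$, $\bfJ e_2=-e_1$ and $\bfJ e_3=\bfJ e_4=0$. To make $F$ bounded, multiply it by a smooth scalar cutoff that equals one for $\|Y\|\le2$. This field is tangent to every $\M_s$.

Let $Y^0=u\otimes e_1\otimes e_1$, where $u$ is a real unit vector in $\operatorname{span}(e_1,e_2,e_3)$ with third entry $z\in(0,1)$. Then $\bfJ u\perp u$ and $\omega:=\|\bfJ u\|=\sqrt{1-z^2}$. The pre-augmented space of leaf $1$ is $\mathcal K=\operatorname{span}(u,\bfJ u)$, and those of the sides $\tau$ and $3'$ are both $\mathcal K\otimes e_1$. However the other bases are completed, the Galerkin equations at $\bar\tau$, $\tau$ and $3$ all reduce to $\bfJ$ compressed to $\mathcal K$. Hence
\[
Y_{\bar\tau}=Y_\tau=Y_3=v\otimes e_1\otimes e_1,\qquad v=\cos(h\omega)\,u+\sin(h\omega)\,\bfJ u/\omega .
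\]
This tensor is fixed by $\wh P_\tau$ and $\wh P_3$, so the sum in \eqref{eq:printed} vanishes at the root. The result has rank one and norm one, and truncation does not change it. It has the same form as $Y^0$, with $z$ replaced by $z\cos(h\sqrt{1-z^2})$. Starting from $z_0=1/\sqrt2$, the values $z_k$ are positive and decreasing, and so
\[
z_n\le z_0\cos^n(h/\sqrt2)=z_0\bigl(1-h/4+O(h^2)\bigr).
\]
Along the exact solution, $z$ is constant.
\end{proof}

\end{document}
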